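\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{{\sc Theorem}}[section]
\newtheorem{lem}{{\sc Lemma}}[section]
\newtheorem{cor}{{\sc Corollary}}[section]
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Out}{Out}

\begin{document}

\title{Splitting automorphisms and rigidity of normal subgroups of free Burnside groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $n$ be large and either odd or divisible by $2^9$. We prove that a homomorphism from a normal subgroup of any group of exponent $n$ to the free Burnside group $B(m,n)$ extends uniquely to the whole group, provided that its image is ample (for odd $n$ this means non-cyclic). Consequently, every isomorphism between nontrivial normal subgroups, or between finite index subgroups, of such free Burnside groups extends to the ambient groups. The source of this rigidity is an independence theorem: pairwise non-conjugate homomorphisms to $B(m,n)$ with ample images send some element to a basis of a free Burnside subgroup. Questions on splitting automorphisms and on the automorphism tower of $B(m,n)$ are settled as special cases, for even exponents as well as odd ones.
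\end{abstract}

\section{Introduction}

An automorphism $\alpha$ of a group $N$ is \emph{splitting of period $n$} if $\alpha^n=1$ and $x\,\alpha(x)\cdots\alpha^{n-1}(x)=1$ for all $x\in N$. Such automorphisms govern normal embeddings in groups of exponent $n$, that is, in groups with the identity $x^n=1$. Indeed, if $N$ is normal in such a group, then conjugation $i_t\colon x\mapsto txt^{-1}$ by any element $t$ is splitting on $N$, because the product above equals $(xt)^nt^{-n}$. For prime $n$, a splitting automorphism forces nilpotency of finite groups (O.~Kegel \cite{Ke}) and of soluble groups (E.~Khukhro \cite{Kh}).

Let $B(m,n)=F_m/F_m^n$ be the free Burnside group of rank $m$ and exponent $n$. S.~V.~Ivanov asked whether its splitting automorphisms of period $n$ are inner when $n$ is large and odd (see \cite[Question 11.36 b]{KT}). V.~S.~Atabekyan proved this for automorphisms of prime order \cite{At13} and of prime power order \cite{At14}, for odd $n\ge1003$. His proofs rest on the theorem that normal automorphisms are inner \cite{Ch,At11}. For odd $n$ it is also known that free Burnside subgroups are self-normalizing \cite{Ol,At09} and that $\Aut B(m,n)$ is complete \cite{At13b}.

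Each of these results concerns a normal subgroup which is itself a free Burnside group. We show that no assumption on the normal subgroup is needed. Theorem \ref{ext} says that \emph{homomorphisms to $B(m,n)$ with ample image extend from an arbitrary normal subgroup of an arbitrary group of exponent $n$}. It follows that \emph{$B(m,n)$ is determined, together with the embedding, by the abstract isomorphism type of any one of its nontrivial normal subgroups} (Theorem \ref{iso}). Nothing of the kind holds for absolutely free groups; the closer analogue is the Neukirch--Uchida theorem on Galois groups. Both theorems follow from Theorem \ref{ind}, which also determines all identities with automorphisms of $B(m,n)$.

Throughout, $B=B(m,n)$, where $2\le m<\infty$, $n\ge n_0$, and $n$ is odd or divisible by $2^9$. Here $n_0$ is an absolute constant. We do not estimate it, and the method does not reach the bound $1003$.

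\subsection{On ample subgroups}

Call a subgroup of $B$ \emph{ample} if it is not locally finite and normalizes no nontrivial finite subgroup of $B$. By the next lemma, for odd $n$ the ample subgroups are exactly the non-cyclic ones.

\begin{lem}\label{io}{\rm(see \cite{Ad} for odd $n$ and \cite{IO} for even $n$)}
If a subgroup of $B$ is not locally finite, then its centralizer is finite. An infinite locally finite subgroup of $B$ lies in a unique maximal locally finite subgroup. For odd $n$, finite subgroups and centralizers of nontrivial elements are cyclic.
\end{lem}

For $H\le B$, let $\Phi(H)$ be the group of elements of $B$ with finitely many $H$-conjugates.

\begin{lem}\label{ample}
A subgroup $H$ which is not locally finite is ample if and only if $\Phi(H)=1$. An ample subgroup contains a finitely generated ample subgroup. Its overgroups, finite index subgroups and nontrivial normal subgroups are ample.
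\end{lem}

\begin{proof}
The group $H$ cannot normalize an infinite locally finite subgroup $L$. Otherwise all the groups $\langle L,h\rangle$, $h\in H$, would be locally finite, and $H$ would lie in the maximal locally finite subgroup containing $L$.

Now $\Phi(H)$ is the directed union of the centralizers of the finite index subgroups of $H$. It is therefore locally finite and normalized by $H$, hence finite. It contains every finite subgroup normalized by $H$. This proves the first assertion and the statements about overgroups and finite index subgroups.

Let $H$ be ample. Among its infinite finitely generated subgroups choose $H_0$ with $|\Phi(H_0)|$ least. Then $\Phi(H_0)=\Phi(\langle H_0,h\rangle)$ for all $h\in H$. So $H$ normalizes $\Phi(H_0)$, and this group is trivial. Finally, if $1\ne N\lhd H$, then $N$ is not locally finite by the above, and the finite group $\Phi(N)$ is normalized by $H$.
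\end{proof}

In particular, ample subgroups have trivial centralizers. Hence \emph{two homomorphisms to $B$ coincide if they agree on a normal subgroup whose image is ample}. We prove in Lemma \ref{Bample} that $B$ itself is ample.

\subsection{On hyperbolic approximations}

We write $|x-y|$ for distance, and $Z^{+\alpha}$ for the open $\alpha$-neighbourhood of $Z$. A set is \emph{$\beta$-quasiconvex} if geodesics with ends in it stay within distance $\beta$ of it. For a loxodromic isometry $c$, we denote by $\|c\|$ its stable translation length and by $\ell_c$ an \emph{axis}, that is, a geodesic joining its fixed points. The constants in $O(\cdot)$ are absolute unless stated otherwise.

The following construction is due to T.~Delzant and M.~Gromov \cite{DG} and to R.~Coulon.

\begin{lem}\label{app}{\rm(see \cite[Proposition 3.15, Theorem 6.11, Proposition 7.1]{C14} for odd $n$ and \cite[\S\S3--5]{C18} for even $n$)}
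There are absolute constants $\delta_1,M_0\ge1$ with the following property. Let $C_1\ge1000\delta_1$ and let $\rho$ be sufficiently large. Then there are arbitrarily small $\varepsilon>0$ such that, for $n_0$ large enough, $B$ is the direct limit of a sequence $F_m=G_0\to G_1\to\cdots$ satisfying the conditions below, where $\delta=\varepsilon\delta_1$.
\begin{itemize}
\item[\rm(A1)] $G_k$ acts properly and cocompactly on a proper geodesic $\delta$-hyperbolic space $X_k$. The space $X_0$ is the Cayley tree with edges of length $\varepsilon C_1$.
\item[\rm(A2)] If $g\in G_k$ satisfies $\|g\|\ge M_0\delta$, and $u\in G_k$ does not preserve the pair of ends of $\ell_g$, then the $\|g\|$-neighbourhoods of $\ell_g$ and $u\ell_g$ intersect in a set of diameter at most $M_0\|g\|$.
\item[\rm(A3)] $G_{k+1}=G_k/K_k$, where $K_k=\langle c^n:c\in P_k\rangle$ and $P_k$ is a conjugation invariant set of loxodromic elements with $\|c\|\le1000\delta$. Let $\dot X_k$ be the cone-off of $X_k$, in which a cone of radius $\rho$ is attached for each subgroup $\langle c^n\rangle$, $c\in P_k$, along a set $Y_c$ at Hausdorff distance $O(\delta)$ from $\ell_c$. Then $\dot X_k$ and $\bar X_k=\dot X_k/K_k$ are $\delta_1$-hyperbolic length spaces, and $X_{k+1}$ is $\bar X_k$ with the metric multiplied by $\varepsilon$.
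\item[\rm(A4)] The inclusion $X_k\to\dot X_k$ is $1$-Lipschitz. If $x,y\in X_k$ are at distance $t<2\rho$ in $\dot X_k$, then they are at distance at most $\pi\sinh(t/2)$ in $X_k$. A point of a cone at distance $t$ from the apex is at distance $\rho-t$ from $X_k$.
\item[\rm(A5)] If $1\ne h\in K_k$ moves $x\in\dot X_k$ by less than $\rho/5$, then $x$ is within $\rho/10$ of the apex of the cone of some $c\in P_k$, and $h\in\langle c^n\rangle$. The images of apices have finite stabilizers in $G_{k+1}$.
\end{itemize}
\end{lem}

Our $X_k$ are the spaces of \cite{C14,C18} after the rescaling that precedes each coning. In those papers $\rho$ is subject only to a lower bound, and the estimates giving (A2) do not involve $\rho$. We fix finitely many absolute constants first, then $\rho$, then $\varepsilon$, and finally $n_0$. In particular, every term $O(\delta)$ is much smaller than $1$.

The maps $X_k\to X_{k+1}$ are equivariant and $\varepsilon$-Lipschitz. We denote by $o$ the images of the base vertex of $X_0$. An element of finite order in $G_k$ moves some point of $X_k$ by $O(\delta)$. So by (A5), if it is nontrivial, it remains nontrivial in $B$.

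We use the standard properties of quasigeodesics in hyperbolic spaces, and very often the following fact.
\begin{itemize}
\item[(H)] If $Z$ is $\beta$-quasiconvex and $x,y\in Z^{+\alpha}$, then $[x,y]$, with end segments of length $\alpha+O(\delta)$ removed, lies in $Z^{+\beta+O(\delta)}$.
\end{itemize}
The \emph{overlap} of geodesics $I,I'$ in $X_k$ is the supremum of the lengths of subsegments of $I$ contained in $I'^{+2}$. By (H), exchanging $I$ and $I'$, or replacing $2$ by a suitable multiple of $\delta$, changes it by $O(1)$.

\section{The main results}

\begin{thm}\label{ext}
Let $G$ be a group of exponent $n$, and let $N\le G$ be subnormal or of finite index. Then every homomorphism $\varphi\colon N\to B(m,n)$ with ample image extends uniquely to $G$.
\end{thm}

\begin{thm}\label{iso}
Let $N\le B(m,n)$ and $N'\le B(m',n)$ be nontrivial subgroups, each of them subnormal or of finite index. Then every isomorphism $N\to N'$ extends uniquely to an isomorphism $B(m,n)\to B(m',n)$. In particular, $m=m'$, the group $\Aut N$ is the stabilizer of $N$ in $\Aut B(m,n)$, and the abstract commensurator of $B(m,n)$ is $\Aut B(m,n)$.
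\end{thm}

Homomorphisms $\varphi,\psi$ to $B$ are \emph{conjugate} if $\psi=i_b\varphi$ for some $b\in B$.

\begin{thm}\label{ind}
Let $\Gamma$ be a group, and let $\varphi_1,\dots,\varphi_r\colon\Gamma\to B(m,n)$ be pairwise non-conjugate homomorphisms with ample images. For any $b_1,\dots,b_r\in B(m,n)$ there is $x\in\Gamma$ such that
$$\varphi_1(x)b_1,\ \dots,\ \varphi_r(x)b_r$$
is a basis of a free Burnside subgroup of rank $r$ and exponent $n$.
\end{thm}

The number $r$ is not bounded in terms of $n$, and this is essential below. For odd $n$, the case of the two projections $H\times H\to H$ is the known theorem that non-cyclic subgroups contain $B(2,n)$ (see \cite{At09b,Iv,Os}).

Theorem \ref{ind} is proved in Sections \ref{spure}--\ref{sproof}. We first derive the other statements from it. The rewriting of the splitting identity in the next proof is the one used in \cite{At14}.

\begin{lem}\label{split}
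Let $\alpha$ be a splitting automorphism of period $n$ of a group $N$, and let $\varphi\colon N\to B$ have ample image. Then $\varphi\alpha=i_b\varphi$ for a unique $b\in B$.
\end{lem}

\begin{proof}
Let $d\ge1$ be least such that $\varphi\alpha^d=i_b\varphi$ for some $b$. Then $d$ divides $n$, and $\varphi,\varphi\alpha,\dots,\varphi\alpha^{d-1}$ are pairwise non-conjugate. The element $b^{n/d}$ centralizes $\varphi(N)$, so it is trivial. Put $u=\varphi(x)\,\varphi\alpha(x)\cdots\varphi\alpha^{d-1}(x)$. The image of the splitting identity is
$$1=u\cdot bub^{-1}\cdots b^{n/d-1}ub^{1-n/d}=(ub)^{n/d}.$$
By Theorem \ref{ind}, for some $x$ the element $ub$ is the product of the members of a basis of $B(d,n)$, and so has order $n$. Hence $d=1$. The element $b$ is unique because $\varphi(N)$ has trivial centralizer.
\end{proof}

\begin{proof}[Proof of Theorems \ref{ext} and \ref{iso}]
Let $N$ be normal in $G$. By Lemma \ref{split}, for each $t\in G$ there is a unique $b(t)\in B$ with $\varphi(txt^{-1})=b(t)\varphi(x)b(t)^{-1}$ for all $x\in N$. By uniqueness, $t\mapsto b(t)$ is a homomorphism extending $\varphi$, and there is no other.

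For subnormal $N$, extend step by step along a subnormal series. If $N$ has finite index, extend the restriction of $\varphi$ to the normal core $N_0$. The extension agrees with $\varphi$ on $N_0\lhd N$, hence on $N$.

In Theorem \ref{iso}, the groups $N$ and $N'$ are ample by Lemmas \ref{ample} and \ref{Bample}. Extend the isomorphism and its inverse. By uniqueness, the two extensions are mutually inverse.
\end{proof}

\begin{cor}\label{cor}
\begin{enumerate}
\item Every splitting automorphism of period $n$ of an ample subgroup of $B$ is induced by conjugation in $B$. In particular, the splitting automorphisms of period $n$ of $B$ are inner.
\item If $B$ is normal in a group of exponent $n$, then it is a direct factor. No proper subnormal or finite index subgroup of $B$ is isomorphic to a group $B(m',n)$.
\item $\Inn B$ is the largest normal subgroup of exponent $n$ in $\Aut B$. The group $\Aut B$ is complete.
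\item Let $\alpha_1,\dots,\alpha_r\in\Aut B$ be distinct in $\Out B$. A word in the symbols $\alpha_j(x_i)$ is an identity of $B$ only if it is a product of $n$th powers in the free group on these symbols.
\end{enumerate}
\end{cor}

\begin{proof}
For 1, apply Lemma \ref{split} to the inclusion. Item 2 follows from Theorems \ref{ext} and \ref{iso}.

For 3, identify $B$ with $\Inn B$, and let $1\ne P\lhd\Aut B$ have exponent $n$. Since $B$ has trivial centralizer in $\Aut B$, the subgroup $P\cap B$ is nontrivial, hence ample. Each $\alpha\in P$ is splitting on $P\cap B$, so it agrees there with some $i_b$. Therefore $\alpha=i_b$. Thus $\Inn B$ is characteristic in $\Aut B$, and completeness follows from Burnside's classical criterion.

For 4, with $s$ variables, apply Theorem \ref{ind} to the homomorphisms $B^s\to B$ given by $(x_1,\dots,x_s)\mapsto\alpha_j(x_i)$.
\end{proof}

For odd $n$, item 2 and the completeness in item 3 are essentially contained in \cite{Ol,Ch,At09,At11,At13b}. We know of no earlier form of Corollary \ref{cor} for even $n$.

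\section{On pure subgroups}\label{spure}

Fix $N\ge3$ and $\Lambda\ge10$. A loxodromic element $c\in G_k$ \emph{follows} a set $Z\subset X_k$ if a segment of length $N\|c\|+\Lambda$ of an axis of $c$ lies in $Z^{+2}$.

Let $E\le G_k$, and let $Z$ be a nonempty $E$-invariant $1$-quasiconvex subset of $X_k$. The pair $(E,Z)$ is \emph{$(N,\Lambda)$-pure} if
\begin{itemize}
\item[(P1)] $Z^{+2}\cap gZ^{+2}$ is bounded for every $g\notin E$;
\item[(P2)] every loxodromic element that follows $Z$ belongs to $E$.
\end{itemize}
By (H), condition (P1) then holds for neighbourhoods of any radius. A geodesic segment $I$ is \emph{$(N,\Lambda)$-aperiodic} if $(1,I)$ is $(N,\Lambda)$-pure.

The next lemma develops a principle going back to Novikov and Adian, that aperiodic elements survive in $B$. For earlier geometric forms of this principle see \cite{CG,CSt}. It matters here that $N$ and $\Lambda$ do not deteriorate from one step to the next.

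\begin{lem}\label{pure}
Let $\rho$ be large in terms of $N,\Lambda$, and let $\varepsilon$ be small in terms of $N,\Lambda,\rho$. Let $(E,Z)$ be $(N,\Lambda)$-pure in $X_k$, and let $\bar E$ be the image of $E$ in $G_{k+1}$. Then some pair $(\bar E,Z')$ is $(N,\Lambda)$-pure in $X_{k+1}$, and $E\cap K_k$ is generated by $n$th powers of elements of $E$.

If $E=1$, then $Z'$ is the image of $Z$, the map $Z\to Z'$ is a quasi-isometric embedding with constants independent of $Z$, and $hZ\cap Z=\varnothing$ for $1\ne h\in K_k$.
\end{lem}

\begin{proof}
We omit the index $k$ and denote images in $\bar X$ and $G/K$ by bars. An \emph{$E$-cone} is the cone of an element of $P\cap E$. Let $\dot Z$ be the union of $Z$ and the $E$-cones, let $\bar Z$ be its image in $\bar X$, and put $K_E=\langle c^n:c\in P\cap E\rangle$. The constants $D,R_0,R_1,R_2$ below depend only on $\Lambda$.

\smallskip
\emph{Step 1: $\dot Z$ is quasiconvex.} If $c\in P\cap E$, then $Y_c\subset Z^{+2}$, since $Z$ contains an orbit of $c$. If $c\in P\setminus E$, then the nearest point projection of $Y_c$ to $Z$ has diameter at most $\Lambda+10$. Otherwise $c$ would follow $Z$, because $N\|c\|<1$.

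Define a retraction $f\colon\dot X\to\dot Z$ as follows. On $X\setminus\dot Z$ it is a nearest point projection to $Z$. It sends the interior of each cone other than an $E$-cone to the projection of one point of its base.

Suppose $|x-y|\le1$ in $\dot X$. Then either $x,y$ are interior points of one cone, or they are within $2$ of points of $X$ which, by (A4), are $O(1)$ apart in $X$. In both cases $|f(x)-f(y)|=O(\Lambda)$. Hence any $x,y\in\dot Z$ are joined by a chain in $\dot Z$ with at most $|x-y|+1$ steps, each of length $O(\Lambda)$. A chain with the least number of such steps is a quasigeodesic. So all $(1,1)$-quasigeodesics of $\dot X$ with ends in $\dot Z$ lie in $\dot Z^{+D}$.

If $E=1$, the same estimate holds for the metric of $X$ on the target. Thus $Z\to\dot X$ is then a uniform quasi-isometric embedding.

\smallskip
\emph{Step 2: the translates of $\dot Z$.} Let $x,y\in\dot Z$. Choose $y'\in K_Ey$ and a path $\gamma$ from $x$ to $y'$ of length at most $d(x,K_Ey)+1/2$. We claim that $\bar\gamma$ is a $\rho/20$-local $(1,1)$-quasigeodesic.

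If not, there are a subpath from $p$ to $q$, of length $l\le\rho/20$, and $1\ne h\in K$ with $|p-hq|<l-1$. Then $h$ moves $q$ by less than $\rho/5$. By (A5), it belongs to the group $\langle c^n\rangle$ of an apex within $\rho/10+D<\rho$ of $\dot Z$. Such an apex is that of an $E$-cone, so $h\in K_E$. But $|x-hy'|<d(x,K_Ey)$, a contradiction.

Therefore $\bar\gamma$ is a global quasigeodesic, $O(1)$-close to $[\bar x,\bar y]$, and
\begin{equation}\label{lift}
|x-y'|\le2|\bar x-\bar y|+O(1).
\end{equation}
In particular, $\bar Z$ is $(D+O(1))$-quasiconvex. Let $Z'$ be the set $\bar Z$ regarded in $X_{k+1}$. It is $1$-quasiconvex, as $\varepsilon$ is small.

Next we show that
\begin{equation}\label{sep}
h\in K,\quad d(\dot Z,h\dot Z)<\rho/100\quad\Longrightarrow\quad h\in K_E.
\end{equation}
Take $x,y\in\dot Z$ with $|x-hy|<\rho/100$, and $y'=h'y$ as above. By \eqref{lift}, $hh'^{-1}$ moves $y'\in\dot Z$ by less than $\rho/5$, so it lies in $K_E$ by (A5).

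Thus $E\cap K=K_E$. The remaining assertions for $E=1$ also follow from \eqref{lift} and \eqref{sep}. It remains to check (P1) and (P2) for $(\bar E,Z')$.

\smallskip
\emph{Step 3: lifting.} We work in $\bar X$, where $Z'^{+2}$ is $\bar Z^{+2/\varepsilon}$. Fix $R_0=D+O(1)$, large enough to absorb the terms $O(1)$ arising from (H) below. We need three facts.

(a) \emph{Let a chain in $\dot X$ have steps at most $2$ and image in $\bar Z^{+R_0}$. If one of its points lies in $\dot Z^{+R_0}$, then all do.} Each point is within $R_0$ of a $K$-translate of $\dot Z$. By \eqref{sep}, consecutive points give the same translate.

(b) \emph{If $\bar g\notin\bar E$ and $\bar x,\bar g\bar x\in\bar Z^{+R_0}$, then $\bar x$ is within $R_0$ of the image of $X$.} Otherwise $\bar x$ lies in a cone whose apex $\bar v$ satisfies $d(\bar v,\bar Z)<\rho$ and $d(\bar g\bar v,\bar Z)<\rho$. Then some preimage $g$ of $\bar g$ maps an $E$-cone to an $E$-cone. The base of the latter lies in $Z^{+2}\cap gZ^{+2}$, so $g\in E$ by (P1).

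(c) \emph{A point of $X$ within $R_0$ of $\dot Z^{+R_0}$ is within $R_1$ of $Z$ in the metric of $X$.} This follows from (A4), since the bases of $E$-cones lie in $Z^{+2}$.

\smallskip
\emph{Step 4: condition {\rm(P1)}.} Suppose that $\bar g\notin\bar E$ and $Z'^{+2}\cap\bar g^{-1}Z'^{+2}$ is unbounded. By properness and (H), there is a geodesic ray in $\bar Z^{+R_0}\cap\bar g^{-1}\bar Z^{+R_0}$. Lift its integer points to a chain $(x_t)$ with steps at most $2$ and $x_0\in\dot Z^{+R_0}$. Choose a preimage $g$ with $gx_0\in\dot Z^{+R_0}$.

By (a), all $x_t$ and $gx_t$ lie in $\dot Z^{+R_0}$. By (b) and (c), the $R_1$-neighbourhoods of $Z$ and $g^{-1}Z$ in $X$ have unbounded intersection. Hence $g\in E$, a contradiction.

\smallskip
\emph{Step 5: condition {\rm(P2)}.} Suppose that $\bar c\notin\bar E$ follows $Z'$. By (H), an axis $\bar\ell$ of $\bar c$ in $\bar X$ contains a segment $\bar J$ of length $N\|\bar c\|+\Lambda/(2\varepsilon)$ within $D+O(1)$ of $\bar Z$. A power of $\bar c$ takes any given point of $\bar\ell$ to a point $\bar x$ such that $\bar x$ and $\bar c\bar x$ are $O(1)$-close to $\bar J$. By (b), all of $\bar\ell$ is within $R_0$ of the image of $X$.

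Lift the integer points of $\bar\ell$ to a chain $(x_t)_{t\in\mathbb Z}$ with steps at most $2$. By (a), we may assume that the points $x_0,\dots,x_T$ over $\bar J$ lie in $\dot Z^{+R_0}$. Let $\tau$ be an integer nearest to $\|\bar c\|$. With a suitable orientation, $|\bar c\bar x_t-\bar x_{t+\tau}|=O(1)$ for all $t$, and $T\ge N\tau+\Lambda/(3\varepsilon)$.

For each $t$ choose a preimage $c_t$ of $\bar c$ with $|c_tx_t-x_{t+\tau}|=O(1)$. The element $c_t^{-1}c_{t+1}\in K$ moves $x_t$ by $O(1)$, and $x_t$ is far from all apices. So by (A5) all $c_t$ are equal to one element $c$. It is loxodromic because $\bar c$ is.

Choose $y_t\in X$ within $R_0$ of $x_t$. In the metric of $X$ we have $|y_s-y_t|\ge|s-t|-2R_0$. By (A4), the distances $|y_t-y_{t+1}|$ and $|cy_t-y_{t+\tau}|$ are bounded in terms of $R_0$. Hence $(y_t)$ is a quasigeodesic in $X$ joining the fixed points of $c$. Choose $R_2$ bounding these distances and the distance from $y_t$ to $\ell_c$. Then $|y_0-y_{N\tau}|\ge N\|c\|-NR_2$, and therefore
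$$|y_0-y_T|\ge N\|c\|+\Lambda/(3\varepsilon)-O(NR_2).$$
By (c), the points $y_0$ and $y_T$ are within $R_1$ of $Z$. As $\varepsilon$ is small, (H) shows that $c$ follows $Z$. So $c\in E$, a contradiction.
\end{proof}

We use Lemma \ref{pure} only for finitely many absolute pairs $(N,\Lambda)$, and we choose $\rho$ and $\varepsilon$ to suit all of them. Iteration gives the following.

\begin{cor}\label{iter}
If $(E,Z)$ is pure in $X_k$, then the kernel of $E\to B$ is $E^n$.

Let $I=[x,y]\subset X_k$ be $(N,\Lambda)$-aperiodic, and let $l\ge k$. Then every geodesic in $X_l$ whose ends are within $1$ of the images of $x$ and $y$ is $(N,\Lambda+10)$-aperiodic. The map $I\to X_l$ is a quasi-isometric embedding with constants independent of $I$. If $y=gx$ and $g\ne1$ in $G_k$, then $g\ne1$ in $B$.
\end{cor}

\begin{lem}\label{Bample}
The group $B$ is ample.
\end{lem}

\begin{proof}
Let $Z\subset X_0$ be a ray labelled by a cube-free word. The pair $(1,Z)$ is $(3,10)$-pure. So the image $Z_k$ of $Z$ in $X_k$ is unbounded, and $(1,Z_k)$ is pure.

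Let $b\in\Phi(B)$. The centralizer of $b$ has finite index, and so is finitely generated. Hence, for large $k$, a preimage of $b$ in $G_k$ centralizes a finite index subgroup of $G_k$. This preimage moves all points of $X_k$ by a bounded amount, and it is trivial by (P1). Since $B$ is infinite, Lemma \ref{ample} applies.
\end{proof}

\section{On aperiodic words}

Fix $C_1\gg M_0\delta_1$ and an integer $M\gg M_0$, and put
$$C_2=\pi\sinh(3C_1/2),\qquad N_0=100M,\qquad N_1=2N_0+4,$$
$$\Lambda_0=100MC_2,\qquad\Lambda_1=\Lambda_0+10.$$
Let $\mathcal W$ be the set of positive words in $a,b$ containing no $N_0$th power of a nonempty word. For elements $g,s$ of a group, define a homomorphism $\sigma_{g,s}$ on the free group $F(a,b)$ by
$$\sigma_{g,s}(a)=g^{2M}sg^{4M}s,\qquad\sigma_{g,s}(b)=g^{3M}sg^{M}s.$$
The endomorphisms $\sigma_{a,b}$, $\sigma_{b,a}$ and $\sigma_{ab,b}$ of $F(a,b)$ will be called \emph{standard}.

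\begin{lem}\label{subst}
A standard endomorphism $\sigma=\sigma_{g,s}$ maps $\mathcal W$ injectively into itself.
\end{lem}

\begin{proof}
Let $w\in\mathcal W$. The $8M+3$ letters preceding a position in $\sigma(w)$ show whether a block $\sigma(a)$ or $\sigma(b)$ ends there, and which one. This gives injectivity.

Suppose that $\sigma(w)$ contains $u^{N_0}$. This factor has length at least $|u|+99M$, and blocks have length at most $12M+2$. So the shift by $|u|$ takes some end of a block to an end of a block. Thus a cyclic shift of $u$ occurs as $\sigma(v)$ for a factor $v$ of $w$.

The maximal $v$-periodic factor of $w$ containing this occurrence has fewer than $N_0|v|$ letters. Its image therefore has length at most $N_0|u|-(4M|g|+2)$. Periodicity in $\sigma(w)$ continues beyond this image by at most the longest common prefix of $\sigma(a),\sigma(b)$ on the right, and their longest common suffix on the left. These have total length at most $3M|g|+2$. So there is no room for $u^{N_0}$.
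\end{proof}

Call a homomorphism $\psi\colon F(a,b)\to G_0$ \emph{tame} if, for all sufficiently large $k$, the following hold in $G_k$ and $X_k$:
\begin{itemize}
\item[(T1)] the geodesics $[o,\psi(w)o]$, $w\in\mathcal W$, are $(N_1,\Lambda_1)$-aperiodic;
\item[(T2)] there is $\kappa>0$ with $|o-\psi(w)o|\ge\kappa|w|-1/\kappa$ for all $w\in\mathcal W$;
\item[(T3)] $\psi$ is injective on $\mathcal W$.
\end{itemize}
By Lemma \ref{subst}, if $\psi$ is tame and $\sigma$ is standard, then $\psi\sigma$ is tame. The choice of the approximation in the next proof is borrowed from \cite{CSt,CS}.

\begin{lem}\label{tame}
Let $F$ be free with finite basis $S$, and let $\varphi\colon F\to G_0$ have infinite image in $B$. Then $\varphi\sigma_{g,s}$ is tame for some $g\in S\cup S^2$ and $s\in S$. If $S=\{a,b\}$, then $\sigma_{g,s}$ can be chosen standard.
\end{lem}

\begin{proof}
Let $L_k$ be the infimum of $\max_{s\in S}|\psi(s)x-x|$, taken over $x\in X_k$ and over all $\psi\colon F\to G_k$ that induce the same map to $B$ as $\varphi$. Then $L_0\ge\varepsilon C_1$ and $L_k\to0$. Choose $k$ with $L_k\ge\varepsilon C_1>L_{k+1}$.

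Some lift of $S$ to $G_{k+1}$ moves a point of $\bar X_k$ by less than $C_1$. This point is within $C_1$ of the image of $X_k$, since otherwise the lift would fix an apex and generate a finite group. By (A4), we obtain $\psi\colon F\to G_k$ with
$$\varepsilon C_1\le L:=\inf_x\max_{s\in S}|\psi(s)x-x|\le C_2.$$
We now omit $\psi$ from the notation.

By \cite[Theorem 1.4]{BF}, the maximum of $\|s\|$ and $\|ss'\|/2$ over $s,s'\in S$ is at least $L-O(\delta)$. So some $g\in S\cup S^2$ has $\lambda=\|g\|\ge L/2$. For $S=\{a,b\}$ we may take $g\in\{a,b,ab\}$. Note that $\delta\ll\lambda\le2C_2$.

Choose a point $p$ moved by at most $3\lambda$ by all elements of $S$. It is within $O(\lambda)$ of $\ell=\ell_g$. The group $\psi(F)$ has an infinite periodic quotient, so it is not virtually cyclic. Hence some $s\in S$ does not preserve the pair of ends of $\ell$. For $S=\{a,b\}$, the standard choice of $s$ has this property, because then $g$ and $s$ generate $F$.

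Let $w\in\mathcal W$ and $W=\sigma_{g,s}(w)=g^{m_1}s\cdots g^{m_t}s$. Put $\ell_i=g^{m_1}s\cdots g^{m_{i-1}}s\,\ell$. By (A2), the broken geodesic through the images of $p$ under the prefixes $g^{m_1}s\cdots g^{m_i}s$ has Gromov products $O(M_0\lambda)$ at its corners. Its sides have lengths $m_i\lambda+O(\lambda)$. Since $M\gg M_0$, the geodesic $I=[p,Wp]$ is a union of consecutive intervals $I_1,\dots,I_t$ with
$$|I_i|=m_i\lambda+O(M_0\lambda).$$
Moreover, up to $O(M_0\lambda)$ at each end, $I_i$ is the part of $I$ within $\lambda/2$ of $\ell_i$. In particular, $|I|\ge M\lambda|w|$. Also, $I$ determines $m_1$, so by induction distinct words $w$ give distinct elements $W$ of $G_k$.

We claim that $I$ is $(N_1,\Lambda_0)$-aperiodic. Suppose that $c$ follows $I$. Then $c$ or $c^{-1}$, say $c$, shifts a subsegment $I'\subset I$ of length $N_1\|c\|+\Lambda_0-O(1)$ forward along itself by $\|c\|$, up to $O(\delta)$.

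Consider those $i$ for which $I_{i-1}\cup I_i\cup I_{i+1}$ and its shift both lie in $I'$. For such $i$, the line $c\ell_i$ stays within $\lambda$ of some $\ell_j$ for longer than $M_0\lambda$. By (A2), these lines have the same ends. So $c$ shifts $I_i$ onto $I_j$ up to $O(M_0\lambda)$. Hence $m_i=m_j$, and $e=j-i$ does not depend on $i$. We have $e\ne0$, since a loxodromic element cannot preserve two different pairs of boundary points.

Any $e$ consecutive intervals in this range have total length at most $2\|c\|$, and each interval has length at most $10MC_2$. Therefore $(m_i)$ contains at least $N_0+1$ consecutive periods of length $e$. The values of $m_i$ at odd and at even places are different, so $e$ is even. Then $w$ contains an $N_0$th power, a contradiction.

For large $l$, the homomorphisms $\psi$ and $\varphi$ agree in $G_l$, and the image of $p$ in $X_l$ is within $1$ of $o$. So Corollary \ref{iter} gives (T1) and (T2). For distinct $w,w'\in\mathcal W$, the geodesic $[Wp,W'p]$ is $O(\delta)$-close to the union of two aperiodic segments. It is therefore $(2N_1,2\Lambda_0+O(1))$-aperiodic, and Corollary \ref{iter} gives (T3).
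\end{proof}

\begin{cor}\label{simul}
Let $\varphi_1,\dots,\varphi_r\colon F\to G_0$ have infinite images in $B$. For each $l\le r$ there is $\theta_l\colon F(a,b)\to F$ such that $\varphi_l\theta_l$ is tame, and each $\varphi_j\theta_l$ is tame or has finite image in $B$.
\end{cor}

\begin{proof}
By Lemma \ref{tame}, choose $\theta_l$ with $\varphi_l\theta_l$ tame. Treat the other indices $j$ in turn. If $\varphi_j\theta_l$ has infinite image in $B$, replace $\theta_l$ by $\theta_l\sigma$, where $\sigma$ is a standard endomorphism provided by Lemma \ref{tame}. This preserves tameness, and finiteness of the image, for the indices already treated.
\end{proof}

\section{The proof of the independence theorem}\label{sproof}

By Lemma \ref{ample}, $\Gamma$ has a finitely generated subgroup on which all $\varphi_j$ have ample images. Two of these restrictions are conjugate by at most one element of $B$. So, after adding finitely many generators, no two are conjugate. We may therefore assume that $\Gamma=F$ is free with finite basis $S$. Lift the $\varphi_j$ and the $b_j$ to $G_0$, and take $\theta_1,\dots,\theta_r$ from Corollary \ref{simul}.

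Fix $k$ so large that the following hold in $G=G_k$ and $X=X_k$. Each tame $\varphi_j\theta_l$ satisfies (T1)--(T3), and the other $\varphi_j\theta_l$ have finite images. The elements of these finite images, the $\varphi_j(s)$ with $s\in S$, and the $b_j$ all move $o$ by at most $\delta/(2r+1)$. From now on we work in $G$ and $X$.

Call a triple $(i,j,d)$ with $d\in G$ \emph{trivial} if $i=j$ and $d=1$.

\begin{lem}\label{orbit}
If $(i,j,d)$ is nontrivial, then the set $\{\varphi_i(x)^{-1}d\varphi_j(x):x\in F\}$ is infinite.
\end{lem}

\begin{proof}
If the set is finite, then $\varphi_i=i_d\varphi_j$ on a normal subgroup $U$ of finite index in $F$. By ampleness, this equality holds in $B$ on all of $F$. Hence $i=j$, and $d$ is trivial in $B$. In $G$, the element $d$ centralizes the non-elementary subgroup $\varphi_j(U)$, so it has finite order. Therefore $d=1$.
\end{proof}

We look for $x$ in the form
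$$x=W_1s_1W_2s_2\cdots W_qs_q,\qquad W_t=\theta_{l(t)}(w_t),\quad s_t\in S\cup\{1\}.$$
Here $l(t)\equiv t\pmod r$, and the words $w_t\in\mathcal W$ have the same length $T$. The long blocks $W_t$ provide aperiodicity. The single letters $s_t$ will distinguish the homomorphisms from one another.

Say that $t$ is \emph{$j$-visible} if $\varphi_j\theta_{l(t)}$ is tame, and in that case put $I_{j,t}=[o,\varphi_j(W_t)o]$. Among any $r$ consecutive indices, one is $j$-visible. There is $\kappa\in(0,1)$ such that $\kappa T\le|I_{j,t}|\le T/\kappa$ for all large $T$. Put $\eta=\kappa^3/(100N_1)$. We shall choose $q$ first and $T$ last.

\begin{lem}\label{blocks}
For any $q$ and all large $T$, the words $w_t$ can be chosen so that $gI_{j,t}$ and $I_{i,t'}$ have overlap at most $\eta T$ for all $i,j$, all $t\ne t'$ and all $g\in G$.
\end{lem}

\begin{proof}
Let $p(T)$ be the number of words of length $T$ in $\mathcal W$. This function is submultiplicative, and $\omega=\lim p(T)^{1/T}>1$, since cube-free words already grow exponentially \cite{Br}. Choose the $w_t$ independently and uniformly.

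Put $\psi=\varphi_j\theta_{l(t)}$ and $\psi'=\varphi_i\theta_{l(t')}$. By (T2), the images of $o$ under the prefixes of $w_t$ form a quasigeodesic with constants independent of $T$, and likewise for $w_{t'}$. So an overlap longer than $\eta T$ gives an equality
$$\psi(u)=d\,\psi'(u')^{\pm1}d'.$$
Here $u$ is a factor of $w_t$ of length $h=\lfloor\eta'T\rfloor$, and $u'$ is a factor of $w_{t'}$. The number $\eta'>0$ does not depend on $T$, and $d,d'$ lie in a finite set independent of $T$.

By (T3), for given $w_{t'}$ there are at most a constant times $T^2$ possible words $u$. Each of them occurs in at most $\sum_zp(z)p(T-h-z)$ words $w_t$. Since $p(T)\ge\omega^T$, for every $\beta>0$ the probability of a long overlap is at most $C_\beta T^3(\omega+\beta)^{T-h}\omega^{-T}$. For small $\beta$ this tends to $0$. The number of quadruples $(i,j,t,t')$ does not depend on $T$, and the lemma follows.
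\end{proof}

For a $j$-visible index $t$, let $D_t(i,j)$ be the set of $d\in G$ such that $dI_{j,t}$ and $I_{i,t}$ have overlap at least $\kappa T/2$. If $t$ is not $i$-visible, let $D_t(i,j)$ be empty.

\begin{lem}\label{few}
For large $T$ we have $|D_t(i,j)|\le Q$, where the integer $Q$ does not depend on $q$, $T$ or the words $w_t$.
\end{lem}

\begin{proof}
Cut $I_{j,t}$ into at most $10/\kappa^2$ pieces of lengths between $\kappa T/10$ and $\kappa T/5$. Each $d\in D_t(i,j)$ takes one of these pieces $O(\delta)$-close to $I_{i,t}$. Fix the piece $J$ and the orientation of its image. Associate with $d$ the position along $I_{i,t}$ of the initial point of $dJ$.

Suppose that the positions of $d$ and $d'$ differ by $\tau$, where $1\le\tau\le|J|/(4N_1)$. Then $d'd^{-1}$ is loxodromic with translation length $\tau+O(\delta)$, and its axis has overlap at least $|J|-\tau-O(1)$ with $I_{i,t}$. For large $T$ this contradicts (T1).

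So all positions lie in a union of intervals of length $1$, whose number is bounded in terms of $N_1$ and $\kappa$. The action is proper and cocompact, so each such interval accounts for boundedly many elements $d$.
\end{proof}

Put $q_0=r+Qr^2(Q+r)+1$. Choose a multiple $q$ of $q_0$ so large that
\begin{equation}\label{q}
(2q_0+3)\,\frac{2T}{\kappa}\le\frac L{100},\qquad\text{where }L=\Big\lfloor\frac qr\Big\rfloor\frac{\kappa T}{2}.
\end{equation}
Divide $\{1,\dots,q\}$ into consecutive \emph{windows} of length $q_0$. Fix a large $T$ and words $w_t$ as in Lemma \ref{blocks}. Write $x_t=W_1s_1\cdots W_ts_t$. The \emph{state} of a triple $(i,j,g)$ at time $t$ is
$$d_t=\varphi_i(x_{t-1})^{-1}g\,\varphi_j(x_{t-1}).$$

\begin{lem}\label{kill}
The letters $s_t$ can be chosen so that, for every nontrivial triple $(i,j,g)$, each window contains a $j$-visible index $t$ with $d_t\notin D_t(i,j)$.
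\end{lem}

\begin{proof}
Consider one nontrivial triple with a given state at time $t_0$. Let $\Omega_t$ be the set of its possible states at time $t\ge t_0$, over all choices of the intermediate letters. Put $\Omega_t'=\varphi_i(W_t)^{-1}\Omega_t\varphi_j(W_t)$. Then
$$\Omega_{t+1}=\bigcup_{s\in S\cup\{1\}}\varphi_i(s)^{-1}\Omega_t'\,\varphi_j(s).$$
If $|\Omega_{t+1}|=|\Omega_t|$, then the finite set $\Omega_t'$ is invariant under all maps $d\mapsto\varphi_i(y)^{-1}d\varphi_j(y)$, $y\in F$. This contradicts Lemma \ref{orbit}. So $|\Omega_t|>Q$ for $t\ge t_0+Q$. By Lemma \ref{few}, a suitable choice of at most $Q+r$ letters brings the state outside $D_t(i,j)$ at a $j$-visible time $t$.

Now treat the windows in order. In a given window, let the first $r$ letters be $1$. At most $Qr^2$ triples have their state in $D_t(i,j)$ at the first $j$-visible time $t$ of the window, and the other triples need no attention. Deal with the nontrivial ones among them one after another, using at most $Q+r$ letters for each. Later choices do not affect earlier states.
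\end{proof}

This determines $x$. Put $e_j=\varphi_j(x)b_j$ and $A_j=[o,e_jo]$. The translates of the segments $A_j$ will be called \emph{arcs}.

\begin{lem}\label{arcs}
Each $A_j$ has length at least $L$ and is $(N_2,\Lambda_2)$-aperiodic, where $N_2=2N_1$ and $\Lambda_2=2\Lambda_1+O(1)$. For every nontrivial triple $(i,j,g)$, the overlap of $gA_j$ and $A_i$ is at most $L/100$.
\end{lem}

\begin{proof}
The segments $\varphi_j(x_{t-1})I_{j,t}$, for $j$-visible $t$, form a broken geodesic from $o$ to $e_jo$ with gaps at most $\delta$. By Lemma \ref{blocks}, its Gromov products are at most $\eta T+O(1)$. So $A_j$ is a union of consecutive intervals $A_{j,t}$, where $A_{j,t}$ is $O(\delta)$-close to $\varphi_j(x_{t-1})I_{j,t}$ and
$$0.9\,\kappa T\le|A_{j,t}|\le2T/\kappa.$$
This gives $|A_j|\ge L$.

Suppose that the overlap of $gA_j$ and $A_i$ exceeds $L/100$. By \eqref{q}, it contains $gA_{j,t}$ for all $j$-visible $t$ in some window. Each such interval runs along at most $3/\kappa^2+2$ intervals $A_{i,t'}$. Those with $t'\ne t$ account for length at most $\eta T+O(1)$ each, and so for less than $\kappa T/10$ in total. Hence $t$ is $i$-visible, and $gA_{j,t}$ has overlap at least $0.7\,\kappa T$ with $A_{i,t}$. Thus $d_t\in D_t(i,j)$ for all these $t$. By Lemma \ref{kill}, the triple is trivial.

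Suppose that $c$ follows $A_j$ with parameters $(N_2,\Lambda_2)$. Let $J\subset A_j$ be the corresponding segment, $O(\delta)$-close to $\ell_c$. By (T1), $J$ is not covered by two of the intervals, so it contains a whole interval $A_{j,t}$. Again by (T1),
$$|A_{j,t}|\le N_1\|c\|+\Lambda_1+O(1).$$
Therefore $\|c\|\ge\kappa T/(2N_1)$, and $J$ extends by more than $\|c\|$ beyond one end of $A_{j,t}$. Consider the subsegment of $A_{j,t}$ of length $\kappa T/(4N_1)$ at that end. One of $c^{\pm1}$ shifts it along $A_j$ to a place outside $A_{j,t}$, where it is covered by at most two other intervals. This contradicts Lemma \ref{blocks}, since $\kappa/(8N_1)>\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ind}]
Let $E=\langle e_1,\dots,e_r\rangle\le G$ and $Z=\bigcup_{e\in E,\,j}eA_j$. By Lemma \ref{arcs}, a reduced word in the $e_j$ traces a broken geodesic with sides of length at least $L$ and Gromov products at most $L/100+O(1)$. Hence $E$ is free on $e_1,\dots,e_r$. Moreover, a geodesic with ends in $Z$ is divided into intervals, each $O(\delta)$-close to an arc $eA_j$ with $e\in E$. All these intervals except the first and the last have length at least $0.9L$. In particular, $Z$ is $1$-quasiconvex.

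Let $g\notin E$. We claim that no geodesic segment of length $L/2$ lies in $Z^{+3}\cap gZ^{+3}$. After end segments of length $O(1)$ are removed, such a segment would be cut at most once by each of the two subdivisions. So some arcs $eA_j$ and $ge'A_i$, with $e,e'\in E$, would have overlap at least $L/6-O(1)$. By Lemma \ref{arcs} we would get $e^{-1}ge'=1$, which is impossible. This proves the claim, and with it (P1).

Let $c\notin E$ be loxodromic, and let $J$ be a segment of its axis of length $3N_2\|c\|+\Lambda_3$ contained in $Z^{+2}$. At least half of $J$ lies in $Z^{+3}\cap cZ^{+3}$, so $|J|\le L$. Apart from its ends, $J$ is therefore covered by at most three intervals of the subdivision. By Lemma \ref{arcs},
$$|J|\le3(N_2\|c\|+\Lambda_2)+O(1).$$
This is impossible for a suitable absolute constant $\Lambda_3$. So (P2) holds.

Thus $(E,Z)$ is $(3N_2,\Lambda_3)$-pure. These parameters are absolute: they do not depend on $m$, $r$, $k$ or the homomorphisms $\varphi_j$. By Corollary \ref{iter}, the image of $E$ in $B$ is $E/E^n$. This is the free Burnside group with basis $\varphi_1(x)b_1,\dots,\varphi_r(x)b_r$.
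\end{proof}

\end{document}
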